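\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\np}{\nabla^\perp}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Test}{\mathscr{T}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\DD}{\Delta_{\mathrm D}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{assumption}[proposition]{Assumption}

\begin{document}

\title[Euler equations with bounded data on uniform domains]
{The Euler equations with bounded velocity and vorticity
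on uniform $C^{2,1}$-domains in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Serfati, the planar Euler equations are globally well-posed
for data with bounded velocity and bounded vorticity, without any decay. This
is known for the whole plane and for exterior domains. We settle the
corresponding question for noncompact curved boundaries. Global well-posedness
holds on every uniform $C^{2,1}$-domain with unbounded complement and finitely
many holes, whatever its shape at infinity. All bounded solutions are
classified, and they correspond one-to-one to curves in the space of bounded
solenoidal gradient fields. For general uniform domains the theorem is false:
we construct such a domain, with infinitely many holes, and a smooth datum
that admits no bounded solution on any time interval. The proof replaces the
Helmholtz projection by the Laplace resolvent subject to perfect slip.
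\end{abstract}

\maketitle

\section{Introduction}

Global solvability of the two-dimensional Euler equations for flows that do
not decay at infinity is understood only for a few special unbounded domains.
This paper treats the problem for general domains with uniformly smooth
boundary. The system in question is
\begin{equation}\label{eq:Euler}
\left\{
\begin{array}{rll}
\partial_t u+(u\cdot\nabla)u+\nabla p&=0&\text{in }(0,T)\times\Omega\\
\Div u&=0&\text{in }(0,T)\times\Omega\\
\nu\cdot u&=0&\text{on }(0,T)\times\partial\Omega\\
u|_{t=0}&=u_0&\text{in }\Omega,
\end{array}
\right.
\end{equation}
where $\Omega\subset\R^2$ is a uniform $C^{2,1}$-domain and both $u_0$ and
$\curl u_0$ are merely bounded.

For bounded domains, global existence and uniqueness go back to Yudovich
\cite{Yud63}. Serfati \cite{Ser95} obtained the same for $\Omega=\R^2$ without
decay, see also \cite{TTY10}. The half plane and the straight strip reduce to
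his theorem by reflection. Ambrose, Kelliher, Lopes Filho and Nussenzveig Lopes
\cite{AKLL15} gave a complete proof and extended the result to the exterior of
an obstacle. In these two geometries Kelliher \cite{Kel15} described the
freedom that bounded solutions have at infinity. Later work admits growing
velocities, again in the whole plane \cite{CK19,CoKo24}. Rough boundaries are
treated in \cite{GL13} for bounded and exterior domains, as regards existence.
To our knowledge, the problem has remained open for noncompact curved
boundaries, even for a sector with smoothed vertex or for a bent channel.

The obstruction is the pressure. The Helmholtz projection is unbounded on
$L_\infty$, and \cite{Ser95,AKLL15} get around this by pointwise bounds on the
Biot-Savart kernel that reflect the Euclidean geometry at infinity. A general
domain has no such model. Already for smoothed sectors the Helmholtz
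decomposition of $L_q$ fails for some $q$ \cite{MB86}, and there can be bounded
fields that are solenoidal and gradients at once.

Hobus and Saal \cite{HS21} met the same difficulty for the Stokes equations in
$L_q$. They showed that the Laplace resolvent subject to perfect slip preserves
solenoidal fields even when no Helmholtz projection exists, and they restored
uniqueness by splitting off the solenoidal gradients. (For Helmholtz domains
the first fact was used earlier, e.g.\ in \cite{MM09}.) We carry these two
ideas over to the inviscid problem in $L_\infty$. If $u^\flat$ denotes the
image of $u$ under that resolvent, then
\begin{equation}\label{eq:split}
u=u^\flat-\np(1-\DD)^{-1}\curl u ,
\end{equation}
with $\DD$ the scalar Dirichlet Laplacian. The second term is controlled by the
vorticity on every uniform domain. The first one turns out to obey an evolution
equation without loss of derivatives.

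Our results are as follows. Let the complement of $\Omega$ be unbounded and
have finitely many bounded components. Theorem~\ref{thm:existence} shows that
\eqref{eq:Euler} then has exactly one global bounded solution that receives no
additional flux from infinity. This covers sectors, arbitrarily bent channels,
spirals, and domains with infinitely many outlets. Theorem~\ref{thm:structure}
classifies all bounded solutions and gives continuous dependence on the data.
Theorem~\ref{thm:counter} shows that some restriction on the holes is
necessary, so that Serfati's theorem does not extend to all uniform domains.

\begin{remark}
Several further ideas are borrowed. Recovering the near field from the
vorticity and the far field from $u\otimes u$, at a length scale adapted to the
size of the solution, is Serfati's method \cite{Ser95,AKLL15}. Uniformly local
$L_2$-norms at a large scale are used by Zelik \cite{Zel13} in $\R^2$. The
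stability proof rests on Yudovich's argument \cite{Yud63}, written for an
$H^{-1}$-norm of the vorticity as in \cite{Loe06}. The new ingredients are the
bound on Green potentials in Lemma~\ref{lem:atoms}, which is independent of the
shape of $\Omega$ at infinity, and the treatment of a whole boundary layer of
large width in vorticity form in Proposition~\ref{prop:T}(iii).
\end{remark}

The paper is organized as follows. Section~\ref{sec:basics} fixes the setting
and Section~\ref{sec:main} states the theorems. Section~\ref{sec:prelim}
collects elementary tools, and Section~\ref{sec:invariance} establishes
\eqref{eq:split}. The core of the paper is Section~\ref{sec:green}, where
conformal geometry yields the estimates for the nonlinearity.
Sections~\ref{sec:structure}--\ref{sec:counter} contain the proofs of the three
theorems. A standard local elliptic estimate is proved in the Appendix.

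\section{Basic assumptions and notation}\label{sec:basics}

We write $\np=(-\partial_2,\partial_1)^T$ and
$\curl u=\partial_1u_2-\partial_2u_1$, so that $\curl\np=\Delta$. For a matrix
field $F$ and a vector field $Y$ we put
$F:\nabla Y=\sum_{i,j}F_{ij}\partial_iY_j$. Furthermore,
$\Omega_r(x)=\Omega\cap B_r(x)$ and
$d(x)=\operatorname{dist}(x,\R^2\setminus\Omega)$ for $x\in\R^2$. The norm of
$L_p(D)$ is $\|\cdot\|_{p,D}$, and we omit $D$ if $D=\Omega$. Integrals without
a domain are taken over $\Omega$. Unless stated otherwise, constants $C$ depend
on $\Omega$ only.

\begin{definition}
A domain $\Omega\subsetneq\R^2$ is a uniform $C^{2,1}$-domain if there are
$r_0,M>0$ with the following property. For each $z\in\partial\Omega$, after a
rigid motion, $\Omega_{r_0}(z)=\{x_2>\gamma(x_1)\}\cap B_{r_0}(z)$ for some
$\gamma\in C^{2,1}(\R)$ whose first three derivatives are bounded by $M$.
\end{definition}

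Throughout, $\Omega$ is such a domain. Except in Theorem~\ref{thm:counter} and
its proof we also impose

\begin{assumption}\label{ass}
The set $\R^2\setminus\Omega$ is unbounded and has only finitely many bounded
components $K_1,\dots,K_m$, where $m\ge0$.
\end{assumption}

Then $\widehat\Omega:=\Omega\cup K_1\cup\dots\cup K_m$ is simply connected and
different from $\R^2$. We fix $\theta_j\in C_c^\infty(\R^2)$ equal to $1$ near
$K_j$ and equal to $0$ near the rest of $\R^2\setminus\Omega$. By $H_j$ we
denote the harmonic measure of $\partial K_j$ in $\Omega$. For simply connected
$\Omega$, all terms involving $\theta_j$ or $H_j$ are absent.

The phase space is
\[
S(\Omega):=\Big\{u\in L_\infty(\Omega)^2:\ \curl u\in L_\infty(\Omega),\
\int u\cdot\nabla\varphi=0\ \ \forall\varphi\in C_c^\infty(\R^2)\Big\}
\]
with norm $\|u\|_S=\|u\|_\infty+\|\curl u\|_\infty$. The integral condition
expresses $\Div u=0$ and $\nu\cdot u=0$. We need two subspaces:
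\begin{align*}
U_\infty(\Omega)&:=\{h\in S(\Omega):\ h\text{ is a gradient}\},\\
V_\infty(\Omega)&:=\big\{\np\psi\in S(\Omega):\
\psi=0\text{ on }\partial\widehat\Omega,\
\psi(x)=o(|x|^{1/2})\text{ as }|x|\to\infty\big\}.
\end{align*}
The first is the analogue of the intersection space $U_q(\Omega)$ in
\cite{HS21}.

For $R\ge1$ we use the uniformly local norm and its dual partner,
\[
\|f\|_{(R)}:=\sup_{x\in\R^2}\frac1R\|f\|_{2,\Omega_R(x)},\qquad
\|f\|_{(R)}^*:=\frac1R\int_{\R^2}\|f\|_{2,\Omega_R(y)}\,dy .
\]
Fubini's theorem and a covering argument give, for $R'\ge R$,
\begin{equation}\label{eq:norms}
\begin{gathered}
\int|f||F|\le\|f\|^*_{(R)}\|F\|_{(R)},\qquad \|f\|_1\le\|f\|^*_{(R)},\\
\|f\|_{(1)}\le R\|f\|_{(R)},\qquad \|f\|_{(R')}\le C_0\|f\|_{(R)},
\end{gathered}
\end{equation}
where $C_0\ge1$ is absolute. Let $f_{x,R}$ be the mean of $f$ over $B_R(x)$ if
$B_R(x)\subset\Omega$, and let $f_{x,R}=0$ otherwise. We put
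\[
[f]_R:=\sup_{x\in\R^2}\frac1R\|f-f_{x,R}\|_{2,\Omega_R(x)} .
\]
An \emph{$R$-atom} is a function $g\in L_2(\Omega)$ that vanishes outside some
ball $B_R(x_0)$, has $\|g\|_2\le1/R$, and satisfies $\int g=0$ in case
$B_R(x_0)\subset\Omega$. Thus $[f]_R$ is the supremum of $|\int fg|$ over all
$R$-atoms.

Finally, $\Test$ consists of all $\chi\in W^2_2(\Omega)$ with bounded support
and zero trace. For $f,k\in L_{2,\loc}(\overline\Omega)$ the notation
$\DD f=k$ means that $\int f\Delta\chi=\int k\chi$ for all $\chi\in\Test$.

\section{Main results}\label{sec:main}

\begin{definition}\label{def:solution}
A \emph{bounded solution} of \eqref{eq:Euler} on $[0,T]$ is a function
$u\in C([0,T],L_\infty(\Omega)^2)$ with values in $S(\Omega)$ such that
$\sup_t\|u(t)\|_S<\infty$, $u(0)=u_0$, and
\begin{equation}\label{eq:weak}
\int(u(t)-u_0)\cdot Y=\int_0^t\!\!\int u\otimes u:\nabla Y
\end{equation}
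for all $t\in[0,T]$ and all $Y\in C_c^\infty(\Omega)^2$ with $\Div Y=0$. It is
\emph{global} if this holds for every $T>0$.
\end{definition}

No condition is imposed on the pressure. The first theorem concerns
well-posedness.

\begin{theorem}\label{thm:existence}
Let Assumption~\ref{ass} hold and let $u_0\in S(\Omega)$.
\begin{enumerate}[\upshape(i)]
\item There is exactly one global bounded solution of \eqref{eq:Euler} with
$u(t)-u_0\in V_\infty(\Omega)$ for all $t\ge0$.
\item More generally, let $h:[0,\infty)\to U_\infty(\Omega)$ be continuous with
$h(0)=0$. There is exactly one global bounded solution with
$u(t)-u_0-h(t)\in V_\infty(\Omega)$ for all $t\ge0$. It satisfies
$\|\curl u(t)\|_\infty=\|\curl u_0\|_\infty$ and
\begin{equation}\label{eq:growth}
\|u(t)\|_S\le C\,a\,e^{Cat}\quad(0\le t\le T),\qquad
a:=\|u_0\|_S+\sup_{[0,T]}\|h\|_\infty .
\end{equation}
\end{enumerate}
If $\Omega$ is simply connected, then $C$ depends on $r_0$ and $M$ only.
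\end{theorem}

The second theorem shows that there are no further bounded solutions and that
the solutions depend continuously on the data.

\begin{theorem}\label{thm:structure}
Let Assumption~\ref{ass} hold.
\begin{enumerate}[\upshape(i)]
\item Every bounded solution on $[0,T]$ has a unique decomposition
\[
u(t)=u_0+h(t)+v(t),\qquad h(t)\in U_\infty(\Omega),\quad
v(t)\in V_\infty(\Omega).
\]
The curve $h$ is continuous and $h(0)=0$.
\item Let $u_1,u_2$ be bounded solutions on $[0,T]$ with
$\|u_i(t)\|_S\le\Lambda$, and let $h_1,h_2$ be the corresponding curves. Put
\[
\delta:=\|u_1(0)-u_2(0)\|_{(1)}+\sup_{[0,T]}\|h_1-h_2\|_{(1)} .
\]
Then there is $C=C(\Omega,\Lambda,T)$ such that
\[
\|u_1(t)-u_2(t)\|_{(1)}\le C\,\delta^{\exp(-Ct)}\qquad(0\le t\le T).
\]
\end{enumerate}
\end{theorem}

Without Assumption~\ref{ass} even local existence can fail.

\begin{theorem}\label{thm:counter}
There are a uniform $C^{2,1}$-domain $\Omega\subset\R^2$ with smooth boundary
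and a field $u_0\in S(\Omega)$, bounded together with all its derivatives, such
that \eqref{eq:Euler} has no bounded solution on $[0,T]$ for any $T>0$.
\end{theorem}

\begin{remark}
\begin{enumerate}[\upshape(a)]
\item Neither condition in the definition of $V_\infty(\Omega)$ can be dropped.
In a straight strip, $u=(t,0)^T$ is a solution with $u_0=0$ and bounded stream
function. In $\Omega=\{w^2:\operatorname{Im}w>1\}\subset\mathbb C$, the
exterior of a parabola, $u=t\,\np(\operatorname{Im}\sqrt z-1)$ is a bounded
solution with $u_0=0$. Its stream function vanishes on $\partial\Omega$ and is
$O(|x|^{1/2})$. So the growth condition is sharp.
\item For simply connected bounded domains, \eqref{eq:growth} is independent of
the size of $\Omega$.
\item Domains with bounded complement, the case of \cite{Ser95,AKLL15}, are not
considered here. We do not claim that the exponential rate in
\eqref{eq:growth} is optimal.
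\end{enumerate}
\end{remark}

\section{Preliminary tools for the proofs}\label{sec:prelim}

We often use Caccioppoli's inequality. If
$f\in W^1_{2,\loc}(\overline\Omega)$ has zero trace and $\Delta f$ is square
integrable on $\Omega_R(x)$, then
\begin{equation}\label{eq:Cacc}
\|\nabla f\|_{2,\Omega_{R/2}(x)}\le
C\big(R^{-1}\|f-f_{x,R}\|_{2,\Omega_R(x)}+R\|\Delta f\|_{2,\Omega_R(x)}\big)
\end{equation}
with an absolute constant. The smoothness of the boundary enters the estimates
through the following lemma, which is proved in the Appendix and does not
require Assumption~\ref{ass}.

\begin{lemma}\label{lem:local}
Let $x\in\R^2$ and $2\le p<\infty$. The constants below depend on $r_0$ and $M$
only.
\begin{enumerate}[\upshape(i)]
\item If $\DD f=k$, then $f\in W^2_{2,\loc}(\overline\Omega)$ has zero trace
and
\begin{align*}
\|\nabla^2f\|_{2,\Omega_1(x)}
&\le C\big(\|f\|_{2,\Omega_2(x)}+\|k\|_{2,\Omega_2(x)}\big),\\
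\|\nabla f\|_{\infty,\Omega_{1/2}(x)}
+\tfrac1p\|\nabla^2f\|_{p,\Omega_{1/2}(x)}
&\le C\big(\|f-f_{x,1}\|_{2,\Omega_1(x)}+\|k\|_{\infty,\Omega_1(x)}\big).
\end{align*}
\item If in addition $[f]_1+\|k\|_\infty<\infty$, then $\np f\in S(\Omega)$ and
\[
\|\np f\|_S\le C\big([f]_1+\|k\|_\infty\big),\qquad
\|\nabla f\|_\infty\le C\,[f]_1^{1/5}\big([f]_1+\|k\|_\infty\big)^{4/5}.
\]
\item Every $u\in S(\Omega)$ satisfies
\[
\|u\|_\infty+\tfrac1p\|\nabla u\|_{p,\Omega_1(x)}
\le C\big(\|u\|_{(1)}+\|\curl u\|_\infty\big).
\]
In particular, $u$ is log-Lipschitz up to the boundary.
\end{enumerate}
\end{lemma}

Let $u\in S(\Omega)$ and $\omega=\curl u$. Since
$(u\cdot\nabla)u=\frac12\nabla|u|^2+\omega(-u_2,u_1)^T$, integration by parts
gives
\begin{equation}\label{eq:Lamb}
\int u\otimes u:\nabla\np\chi=-\int\omega\,u\cdot\nabla\chi
\qquad\text{for }\chi\in\Test\text{ and for }\chi=\theta_j .
\end{equation}

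A test field in \eqref{eq:weak} has a stream function in $C_c^\infty(\R^2)$
that is locally constant near $\R^2\setminus\Omega$. It vanishes near the
unbounded components of this set. Hence it is the sum of an element of
$C_c^\infty(\Omega)$ and a linear combination of the $\theta_j$. It follows
that \eqref{eq:weak} is equivalent to the two conditions
\begin{align}
\int(\omega(t)-\omega_0)\chi&=\int_0^t\!\!\int\omega\,u\cdot\nabla\chi
&&(\chi\in C_c^\infty(\Omega)),\label{eq:vort}\\
\int(u(t)-u_0)\cdot\np\theta_k&=\int_0^t\!\!\int u\otimes u:\nabla\np\theta_k
&&(k=1,\dots,m).\label{eq:Kelvin}
\end{align}
By density, \eqref{eq:vort} extends to all $\chi\in W^1_1(\Omega)$ with zero
trace. For the same reason as above, $h\in S(\Omega)$ belongs to
$U_\infty(\Omega)$ if and only if $\curl h=0$ and $\int h\cdot\np\theta_k=0$
for all $k$.

\begin{lemma}\label{lem:direct}
\begin{enumerate}[\upshape(i)]
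\item We have $\np H_j\in V_\infty(\Omega)$ and $\|\nabla H_j\|_{(R)}\le C/R$
for $R\ge1$.
\item The matrix $A_{kj}:=\int\nabla H_j\cdot\nabla\theta_k$ is invertible.
\item $U_\infty(\Omega)\cap V_\infty(\Omega)=\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f=H_j-\theta_j$ is bounded and $\DD f=-\Delta\theta_j$, so
Lemma~\ref{lem:local}(ii) applies. Testing the equation with $\eta^2f$ for a
cut-off function $\eta$ at scale $R$ bounds $\|\nabla f\|_{2,\Omega_R(x)}^2$ by
$C\|f\|_\infty^2+C\|f\|_\infty\|\Delta\theta_j\|_1$. This gives (i).

Up to sign, $(Ac)_k$ is the flux of $\nabla\sum_jc_jH_j$ through
$\partial K_k$. Let $c\ne0$ and choose $k$ with $|c_k|$ maximal. Since
$H_j\ge0$ and $\sum_jH_j\le1$, the nonconstant harmonic function $\sum_jc_jH_j$
attains an extremum at every point of $\partial K_k$. Hopf's lemma yields
$(Ac)_k\ne0$, which proves (ii).

Let $\np\psi$ belong to both spaces in (iii), and let $c_j$ be the value of
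$\psi$ on $\partial K_j$. Then $f=\psi-\sum_jc_jH_j$ is harmonic, vanishes on
$\partial\Omega$ and is $o(|x|^{1/2})$. We may assume
$0\in\partial\widehat\Omega$. Then $\R^2\setminus\Omega$ meets every circle
about the origin. By Beurling's projection theorem \cite[Ch.~III]{GM05}, the
harmonic measure of $\partial B_r(0)$ in $\Omega_r(0)$, evaluated at $x$, is at
most $C(|x|/r)^{1/2}$. Letting $r\to\infty$ gives $f=0$. Now $Ac=0$, because
$\np\psi\in U_\infty(\Omega)$, and therefore $\psi=0$.
\end{proof}

\section{Invariance of $S(\Omega)$ for the Laplace resolvent}
\label{sec:invariance}

Let $G_1$ be the Dirichlet Green function of $1-\Delta$ in $\Omega$, and let
$\cR$ be the integral operator with kernel $G_1$. By the maximum principle,
$0\le G_1(x,y)\le\Gamma(|x-y|)$, where $\Gamma$ is the fundamental solution in
$\R^2$. It is decreasing, has integral one over $\R^2$, and satisfies
$\Gamma(r)\le C(1+|\log r|)e^{-r}$. Consequently,
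\begin{equation}\label{eq:R}
\|\cR f\|_\infty\le\|f\|_\infty,\qquad \DD\cR f=\cR f-f
\qquad(f\in L_\infty(\Omega)).
\end{equation}

\begin{lemma}\label{lem:resolvent}
\begin{enumerate}[\upshape(i)]
\item For $u\in S(\Omega)$ the field $u^\flat:=u+\np\cR\curl u$ belongs to
$S(\Omega)$ and solves the resolvent problem subject to perfect slip,
\[
u^\flat-\Delta u^\flat=u\ \text{ in }\Omega,\qquad
\curl u^\flat=0,\quad\nu\cdot u^\flat=0\ \text{ on }\partial\Omega .
\]
\item We have $\|\nabla\cR g\|_1\le C\|g\|_1$. Hence
$\int(\cQ f)\,g:=-\int f\cdot\nabla\cR g$ defines a bounded operator
$\cQ:L_\infty(\Omega)^2\to L_\infty(\Omega)$. It satisfies
\begin{equation}\label{eq:Q}
\int(\cQ f)\,\Delta\chi=\int(\cQ f)\,\chi+\int f\cdot\nabla\chi
\qquad(\chi\in\Test).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:R} and Lemma~\ref{lem:local}(ii) we have $u^\flat\in S(\Omega)$,
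and $\curl u^\flat=\cR\curl u$ vanishes on $\partial\Omega$. Since $u^\flat$ is
solenoidal, $\Delta u^\flat=\np\curl u^\flat=u^\flat-u$.

For (ii), Caccioppoli's inequality bounds the $L_2$-norm of
$\nabla_yG_1(x,\cdot)$ on $\{r<|y-x|<2r\}$ by $C\Gamma(r/2)$. Summing over
dyadic $r$ gives $\int|\nabla_yG_1(x,y)|\,dy\le C\sum_rr\,\Gamma(r/2)\le C$.
Identity \eqref{eq:Q} is the definition of $\cQ$ with $g=\chi-\Delta\chi$.
\end{proof}

Part (i) is \eqref{eq:split}. It is a planar $L_\infty$-version of the
invariance proved in \cite{HS21}. Formally, $\cQ=\cR\Div$.

\section{Green potentials and the nonlinearity}\label{sec:green}

Let $G$ denote the Dirichlet Green function of $-\Delta$ and also the
corresponding integral operator. Let $\widehat G$ and $\widehat d$ be the Green
function of $\widehat\Omega$ and the distance to its complement. Then
\begin{equation}\label{eq:filled}
G\le\widehat G,\qquad d\le\widehat d\le d+\kappa
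\end{equation}
for some $\kappa\ge0$, with $\kappa=0$ if $m=0$. These relations persist, with
the same $\kappa$, for all rescaled domains $R^{-1}\Omega$ with $R\ge1$. The
constants in the next lemma depend on $\kappa$ only, so the lemma holds
uniformly for these domains. We use the weight
\[
\mu_x(z):=\big(1+\min\{d(z),|z-x|\}\big)^{-2}.
\]

\begin{lemma}\label{lem:green}
For $x\in\Omega$ we have
\[
\int G(x,z)\mu_x(z)\,dz\le C\log^2(2+d(x)),\qquad
\int|\nabla_xG(x,z)|\,\mu_x(z)\,dz\le C\quad\text{if }d(x)\ge1 .
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the conformal radius of $\widehat\Omega$. The theorems of Koebe
and Bieberbach \cite[Ch.~1]{Pom92} and Liouville's equation give
\[
\widehat d\le\rho\le4\widehat d,\qquad|\nabla\rho|\le4,\qquad
\Delta\log\rho=-4\rho^{-2},\qquad
|x-z|\le\frac{\rho(x)\,s}{(1-s)^2},
\]
where $s=\exp(-2\pi\widehat G(x,z))$. Distinguishing $s\le\frac12$ and
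$s>\frac12$ in the last inequality, we obtain
\begin{equation}\label{eq:Gupper}
G(x,z)\le\frac1{2\pi}\log\Big(2+\frac{16\,\widehat d(x)}{|x-z|}\Big).
\end{equation}
Put $\Phi(\tau)=\log(1+e^{\tau/8})$ and $W=\Phi(\log\rho)>0$. Since
$0\le\Phi''\le\Phi'/8$,
\[
-\Delta W\ge\frac{4\Phi'-16\Phi''}{\rho^2}\ge\frac{2\Phi'}{\rho^2}
=\frac{\rho^{1/8}}{4(1+\rho^{1/8})\rho^2}\ge\frac{c}{(1+\widehat d\,)^2}.
\]
A positive superharmonic function dominates the Green potential of its Riesz
measure. Together with \eqref{eq:filled} this yields
\begin{equation}\label{eq:barrier}
\int\frac{G(x,z)}{(1+d(z))^2}\,dz\le CW(x)\le C\log(2+d(x)).
\end{equation}

In the region $|z-x|\ge d(x)/4$ we have $d(z)\le5|z-x|$, hence
$\mu_x\le C(1+d)^{-2}$. There Harnack's inequality also gives
$|\nabla_xG|\le CG/d(x)$. By \eqref{eq:barrier}, this region contributes at
most $C\log(2+d(x))$ to the first integral and $C\log(2+d(x))/d(x)$ to the
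second.

In the region $|z-x|<d(x)/4$ we have $\mu_x(z)=(1+|z-x|)^{-2}$, and the first
bound follows from \eqref{eq:Gupper}. Let $d(x)\ge1$. The function
\[
y\mapsto G(y,z)+\frac1{2\pi}\log\frac{|y-z|}{d(x)}
\]
is harmonic in $B_{d(x)/2}(z)$. By \eqref{eq:Gupper} it is bounded by $C$ on
the boundary of this disc. So its gradient at $x$ is at most $C/d(x)$, and
$|\nabla_xG(x,z)|\le C/|z-x|$. This is integrable against $(1+|z-x|)^{-2}$.
\end{proof}

Let $\eta_R$ be a standard mollification, at scale $R$, of the characteristic
function of $\{d>5R\}$. Then $\eta_R=0$ on $\{d\le4R\}$, $\eta_R=1$ on
$\{d\ge6R\}$, and $|\nabla^k\eta_R|\le CR^{-k}$ for $k=1,2$.

\begin{lemma}\label{lem:atoms}
\begin{enumerate}[\upshape(i)]
\item If $g$ vanishes outside $B_1(x_0)$ and $\|g\|_2\le1$, then
\[
\|\nabla^2Gg\|^*_{(1)}\le C\log^2(2+d(x_0)).
\]
If $g$ is a $1$-atom, then $\|\nabla^2Gg\|^*_{(1)}\le C$.
\item Let $R\ge1$, let $g$ be an $R$-atom and $\chi=Gg$. Then
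$(1-\eta_R)\chi\in L_1(\Omega)$ and
\[
\|\nabla((1-\eta_R)\chi)\|^*_{(R)}\le CR,\qquad
\|\nabla^2(\eta_R\chi)\|_1\le C,
\]
with $C$ independent of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be as in (i), and put $\chi=Gg$ and $I=1+\int|\chi|\mu_{x_0}$. For
$x\in B_1(x_0)$ the weights $\mu_x$ and $\mu_{x_0}$ are comparable. So
Lemma~\ref{lem:green} gives $I\le C\log^2(2+d(x_0))$. If $g$ is an atom and
$d(x_0)\ge2$, then $\int g=0$ and
\[
|\chi(z)|\le\int|g(x)|\int_0^1|\nabla_xG(x_0+\tau(x-x_0),z)|\,d\tau\,dx .
\]
By Lemma~\ref{lem:green} again, $I\le C$ for all atoms.

Put $r(y)=\frac14\min\{d(y),|y-x_0|\}$. If $r(y)\ge2$, then $\chi$ is harmonic
in $B_{2r(y)}(y)$, so that
\[
\|\nabla^2\chi\|_{\infty,B_1(y)}\le Cr(y)^{-4}\|\chi\|_{1,B_{2r(y)}(y)} .
\]
On this disc $r(y)/2\le r\le3r(y)/2$. Fubini's theorem therefore gives
\begin{equation}\label{eq:far}
\int_{\{r\ge2\}}\|\nabla^2\chi\|_{\infty,B_1(y)}\,dy
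\le C\int_{\{r\ge1\}}\frac{|\chi|}{r^2}\le CI .
\end{equation}
Next, the extension of $|\chi|$ by zero satisfies $\Delta|\chi|\ge-|g|$ in
$\R^2$. The mean value inequality and Caccioppoli's inequality yield
\[
\|\chi\|_{W^1_2(\Omega_2(y))}
\le C\big(\|\chi\|_{1,\Omega_4(y)}+\|g\|_{2,\Omega_4(y)}\big).
\]
If $r(y)\le2$, then $\mu_{x_0}\ge c$ on $B_4(y)$. Hence
\begin{equation}\label{eq:near}
\int_{\{r\le2\}}\big(\|\chi\|_{W^1_2(\Omega_2(y))}
+\|g\|_{2,\Omega_2(y)}\big)\,dy\le CI .
\end{equation}
Assertion (i) follows from \eqref{eq:far}, \eqref{eq:near} and the first
estimate in Lemma~\ref{lem:local}(i).

The proofs of \eqref{eq:far} and \eqref{eq:near} involve no constant that
depends on the smoothness of the boundary. So both hold uniformly for the
domains $R^{-1}\Omega$, and by scaling it suffices to deduce (ii) from them for
$R=1$. The disc $B_1(y)$ meets $\{d<6\}$ only if $r(y)<2$. Thus
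\eqref{eq:near} bounds $(1-\eta_1)\chi$, its gradient, and all terms of
$\nabla^2(\eta_1\chi)$ that contain a derivative of $\eta_1$. The disc $B_1(y)$
meets the support of $\eta_1$ only if $B_2(y)\subset\Omega$. Thus
$\eta_1\nabla^2\chi$ is bounded in $L_1$ by \eqref{eq:far}, \eqref{eq:near} and
the interior $W^2_2$-estimate.
\end{proof}

Let $F$ be a matrix field with $\|F\|_{(1)}<\infty$. By
Lemma~\ref{lem:atoms}(i), the relation
\begin{equation}\label{eq:T}
\int(\cT F)\,g=\int F:\nabla\np Gg
\qquad(g\in L_2(\Omega)\text{ with bounded support})
\end{equation}
defines a function $\cT F\in L_{2,\loc}(\overline\Omega)$. It serves as the
stream function of the solenoidal part of $-\Div F$.

\begin{proposition}\label{prop:T}
Let $\|F\|_{(1)}<\infty$, $u\in S(\Omega)$ and $\omega=\curl u$.
\begin{enumerate}[\upshape(i)]
\item $[\cT F]_1\le C\|F\|_{(1)}$ and
$\|\cT F\|_{2,\Omega_1(x)}\le C\log^2(2+d(x))\|F\|_{(1)}$.
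\item $\int\cT(u\otimes u)\,\Delta\chi=\int\omega\,u\cdot\nabla\chi$ for all
$\chi\in\Test$.
\item For all $R\ge1$, with $C$ independent of $R$,
\[
[\cT(u\otimes u)]_R\le C\big(\|u\|_{(R)}+R\|\omega\|_\infty\big)^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (i) follows from Lemma~\ref{lem:atoms}(i) and \eqref{eq:norms}. For
(ii), take $g=\Delta\chi$, so that $Gg=-\chi$, and use \eqref{eq:Lamb}.

For (iii), let $g$ be an $R$-atom and $\chi=Gg$. By Lemma~\ref{lem:atoms}, the
function $(1-\eta_R)\chi$ lies in $W^2_1(\Omega)$. After multiplication by a
cut-off function it lies in $\Test$. Hence \eqref{eq:Lamb} applies to it, and
\[
\int\cT(u\otimes u)\,g=-\int\omega\,u\cdot\nabla((1-\eta_R)\chi)
+\int u\otimes u:\nabla\np(\eta_R\chi).
\]
By Lemma~\ref{lem:atoms}(ii), the first term is at most
$CR\|\omega\|_\infty\|u\|_{(R)}$ in absolute value. On the support of $\eta_R$
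we have $d\ge4R$. There the interior estimate for $\Div u=0$, $\curl u=\omega$
gives $|u|\le C(\|u\|_{(R)}+R\|\omega\|_\infty)$. So the second term is bounded
as claimed, again by Lemma~\ref{lem:atoms}(ii).
\end{proof}

\section{Structure and stability: Proof of Theorem~\ref{thm:structure}}
\label{sec:structure}

The circulations around the holes are handled by the following notation. Given
a time-dependent field $b$ and a time-dependent function $\phi$, we put
\begin{equation}\label{eq:v}
v[b,\phi](t):=\np\Big(\phi(t)+\sum_jc_j(t)H_j\Big),
\end{equation}
where $c(t)$ is determined by
\begin{equation}\label{eq:c}
(Ac(t))_k=\int_0^t\!\!\int b\otimes b:\nabla\np\theta_k
-\int\nabla\phi(t)\cdot\nabla\theta_k .
\end{equation}
This is possible by Lemma~\ref{lem:direct}. By construction,
\begin{equation}\label{eq:vK}
\int v[b,\phi](t)\cdot\np\theta_k=\int_0^t\!\!\int b\otimes b:\nabla\np\theta_k .
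\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:structure}{\upshape(i)}]
Let $u$ be a bounded solution and put
\begin{equation}\label{eq:phi}
\phi(t):=\int_0^t\cT(u\otimes u)\,ds .
\end{equation}
Proposition~\ref{prop:T}(ii) and \eqref{eq:vort} give
$\DD\phi(t)=\omega(t)-\omega_0$. Proposition~\ref{prop:T}(i) gives
$[\phi(t)-\phi(s)]_1\le C'|t-s|$, where $C'$ depends on $u$. By
Lemma~\ref{lem:local}(ii), $\np\phi(t)$ lies in $S(\Omega)$ and is H\"older
continuous in $t$ with values in $L_\infty$. Since $\nabla\phi(t)$ is bounded,
Proposition~\ref{prop:T}(i) also shows that
$\phi(t,x)=O(\log^2(2+d(x)))$. Hence $v:=v[u,\phi]$ is a continuous curve in
$L_\infty$ with values in $V_\infty(\Omega)$ and $v(0)=0$.

The field $h(t):=u(t)-u_0-v(t)$ is curl-free. By \eqref{eq:Kelvin} and
\eqref{eq:vK} it is orthogonal to all $\np\theta_k$. So
$h(t)\in U_\infty(\Omega)$. The decomposition is unique by
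Lemma~\ref{lem:direct}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}{\upshape(ii)}]
In this proof constants may depend on $\Lambda$ and $T$. We write
$w=u_1-u_2$, $\sigma=\curl w$ and $\phi=\phi_1-\phi_2$, with $\phi_i$ from
\eqref{eq:phi}. Fix $\xi\in C_c^\infty(B_2(0))$ with $\xi=1$ on $B_1(0)$. For
$z\in\R^2$ put $\xi_z=\xi(\cdot-z)$ and
\[
\zeta_z(t):=\cR(\xi_z\sigma(t)),\qquad
E_z(t):=\|\zeta_z(t)\|_{W^1_2(\Omega)}^2=\int\xi_z\sigma\zeta_z .
\]
Furthermore, let
\[
J(t):=\int_0^t\|w\|_{(1)}\,ds,\qquad
Z(t):=\delta^2+J(t)^2+\sup_zE_z(t).
\]
The function $Z$ is bounded. Since $E_z=-\int w\cdot\np(\xi_z\zeta_z)$, we have
$E_z(0)\le C\delta^2$.

\emph{Step 1: $Z$ controls the velocity.}
We have $u_1\otimes u_1-u_2\otimes u_2=u_1\otimes w+w\otimes u_2$. So
Proposition~\ref{prop:T}(i) gives $[\phi(t)]_1\le CJ(t)$. The function
$f=\phi(t)+\zeta_z(t)-\zeta_z(0)$ has zero trace and satisfies
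$\Delta f=\zeta_z(t)-\zeta_z(0)$ in $\Omega_1(z)$. Hence \eqref{eq:Cacc} yields
$\|\nabla\phi(t)\|_{(1)}^2\le CZ(t)$. By \eqref{eq:c}, the difference of the
coefficients $c_j(t)$ for $u_1$ and $u_2$ is bounded by
$CJ(t)+C\|\nabla\phi(t)\|_{(1)}$. The decomposition in part (i) now shows
\begin{equation}\label{eq:wZ}
\|w(t)\|_{(1)}^2\le CZ(t),\qquad\text{hence}\qquad
J(t)^2\le C\int_0^tZ\,ds .
\end{equation}

\emph{Step 2: Evolution of $E_z$.}
We drop the index $z$. By \eqref{eq:vort}, $\xi\sigma$ is Lipschitz in time
with values in $W^{-1}_2(\Omega)$. For almost every $t$ we thus have
\[
\tfrac12E'=\int(\sigma u_1+\omega_2w)\cdot\nabla(\xi\zeta)
=\int\xi\sigma\,u_1\cdot\nabla\zeta
+\int\sigma\,\zeta\,u_1\cdot\nabla\xi
+\int\omega_2\,w\cdot\nabla(\xi\zeta).
\]
The third term is at most $C\|w\|_{(1)}E^{1/2}\le CZ$. The second term equals
$-\int w\cdot\np(\zeta\,u_1\cdot\nabla\xi)$. It obeys the same bound, because
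$\nabla u_1$ is uniformly locally in $L_4$ and $\|\zeta\|_4\le CE^{1/2}$.

We turn to the first term. The kernel bound for $\cR$ and
Lemma~\ref{lem:local}(i) give
\[
|\zeta(x)|+|\nabla\zeta(x)|+\|\nabla^2\zeta\|_{2,\Omega_1(x)}
\le Ce^{-|x-z|/2}.
\]
We insert $\xi\sigma=\zeta-\Delta\zeta$ and integrate by parts. No boundary
terms occur, since $\nu\cdot u_1=0$ and $u_1\cdot\nabla\zeta=0$ on
$\partial\Omega$. For every $p\ge2$, H\"older's inequality and
Lemma~\ref{lem:local}(iii) give
\[
\int\xi\sigma\,u_1\cdot\nabla\zeta
=\int\nabla\zeta\otimes\nabla\zeta:\nabla u_1
\le\Big(\int|\nabla u_1|^p|\nabla\zeta|^2\Big)^{1/p}E^{1-1/p}
\le Cp\,Z^{1-1/p}.
\]

\emph{Step 3: Conclusion.}
Fix $Z_0\ge1$ with $Z\le e^{-2}Z_0$, and choose $p=\log(Z_0/Z(t))$ whenever
$Z(t)>0$. Then $E_z'\le CZ\log(Z_0/Z)$ for all $z$. With \eqref{eq:wZ} we
arrive at
\[
Z(t)\le C\delta^2+C\int_0^tZ\log(Z_0/Z)\,ds .
\]
Osgood's lemma \cite[Lem.~3.4]{BCD11} gives $Z(t)\le C\delta^{2\exp(-Ct)}$, and
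$Z=0$ if $\delta=0$. The assertion follows from \eqref{eq:wZ}.
\end{proof}

\section{Global existence: Proof of Theorem~\ref{thm:existence}}
\label{sec:existence}

Part (i) is the case $h=0$ of part (ii), and uniqueness follows from
Theorem~\ref{thm:structure}. We fix $T>0$ and let $a$ be as in
\eqref{eq:growth}. We may assume $a>0$. The local solution is constructed from
\eqref{eq:split}: the vorticity is transported, while $u^\flat$ is advanced by
a smoothed nonlinearity.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
\emph{Step 1: The smoothed nonlinearity.}
For $b\in S(\Omega)$ put
\[
N(b):=\cT(b\otimes b)-\cQ(b\curl b).
\]
Proposition~\ref{prop:T}(ii) and \eqref{eq:Q} show that
$\DD N(b)=-\cQ(b\curl b)$. Proposition~\ref{prop:T}(i),
Lemma~\ref{lem:resolvent}(ii) and Lemma~\ref{lem:local}(ii) therefore give
\begin{equation}\label{eq:N}
\|\np N(b)\|_S\le C\|b\|_S^2 .
\end{equation}

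\emph{Step 2: A fixed point.}
For $L>0$ and $T_0\le T$ let $\mathcal K$ be the set of all
$v\in C([0,T_0]\times\overline\Omega)^2$ with $v(t)\in S(\Omega)$ and
$\|v(t)\|_S\le L$ for all $t$. This set is convex, and it is closed with
respect to locally uniform convergence.

For $v\in\mathcal K$ put $b=u_0+h+v$. This field is bounded, solenoidal,
tangential and, by Lemma~\ref{lem:local}(iii), uniformly log-Lipschitz. So it
generates a flow $X_t$ of measure preserving homeomorphisms of
$\overline\Omega$, which depends continuously on $b$, see
\cite[Ch.~2]{MP94}. The function $\omega(t):=\omega_0\circ X_t^{-1}$ satisfies
$\|\omega(t)\|_\infty=\|\omega_0\|_\infty$ and \eqref{eq:vort} with $b$ in
place of $u$. Testing with $\chi=\cR g$ gives
$\cR(\omega(t)-\omega_0)=-\int_0^t\cQ(\omega b)\,ds$. We define
\begin{align}
\phi(t)&:=-\cR(\omega(t)-\omega_0)+\int_0^tN(b)\,ds\label{eq:phi1}\\
&\phantom{:}=\int_0^t\Big(\cT(b\otimes b)
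+\cQ\big((\omega-\curl b)\,b\big)\Big)\,ds\label{eq:phi2}
\end{align}
and $\Psi(v):=v[b,\phi]$. By \eqref{eq:phi1}, \eqref{eq:R}, \eqref{eq:N} and
\eqref{eq:c},
\[
\|\Psi(v)(t)\|_S\le C_*\big(a+T_0(a+L)^2\big).
\]
Hence $\Psi$ maps $\mathcal K$ into itself if $L=2C_*a$ and
$T_0=\min\{T,a/(a+L)^2\}$.

By \eqref{eq:phi2}, $[\phi(t)-\phi(s)]_1\le Ca^2|t-s|$. So
Lemma~\ref{lem:local}(ii) shows that the curves $\Psi(v)$ are uniformly
H\"older continuous in time with values in $L_\infty$. They are equicontinuous
in space by Lemma~\ref{lem:local}(iii). Thus $\Psi(\mathcal K)$ is relatively
compact.

To prove continuity, let $v_n\to v$ in $\mathcal K$. Then $\omega_n(s)$ and
$\curl b_n(s)$ converge weakly$^*$ for every $s$. We test \eqref{eq:phi2} with
$g\in C_c^\infty(\Omega)$. Since $\nabla^2Gg$ and $\nabla\cR g$ are integrable,
$\phi_n(t)\to\phi(t)$ in the sense of distributions. Together with compactness
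this gives $\Psi(v_n)\to\Psi(v)$. By the Schauder-Tychonoff theorem, $\Psi$ has
a fixed point $v$.

\emph{Step 3: The fixed point is a solution.}
Put $u=b=u_0+h+v$ and $e=\curl u-\omega$. From \eqref{eq:phi1}, \eqref{eq:R}
and Step 1 we obtain
\[
\curl u(t)-\omega_0=\Delta\phi(t)
=\omega(t)-\omega_0+\int_0^t\cQ(\omega u)\,ds-\int_0^t\cQ(u\curl u)\,ds .
\]
That is, $e(t)=-\int_0^t\cQ(e\,u)\,ds$. Since $\cQ$ is bounded on $L_\infty$,
Gronwall's lemma gives $e=0$. So \eqref{eq:vort} holds, and \eqref{eq:Kelvin}
follows from \eqref{eq:vK}. Hence $u$ is a bounded solution on $[0,T_0]$.
Moreover, \eqref{eq:phi2} reduces to \eqref{eq:phi}, so that
$v(t)\in V_\infty(\Omega)$.

\emph{Step 4: A priori estimate.}
Let $u$ be a solution on a subinterval $[0,T']$ of $[0,T]$ that belongs to the
given $h$ and satisfies $\|\omega(t)\|_\infty\le a$. By
Section~\ref{sec:structure}, $u=u_0+h+v[u,\phi]$ with $\phi$ from
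\eqref{eq:phi}. For $R\ge1$ put
\[
y_R(t):=\|u(t)\|_{(R)}+aR .
\]
Let $t_0\le t$ and $\psi=\phi(t)-\phi(t_0)$. Then $|\Delta\psi|\le2a$. From
\eqref{eq:Cacc} and Proposition~\ref{prop:T}(iii) we get
\[
\|\nabla\psi\|_{(R)}\le C\Big(\frac{[\psi]_R}{R}+aR\Big)
\le CaR+\frac CR\int_{t_0}^ty_R^2\,ds .
\]
By \eqref{eq:c}, \eqref{eq:Lamb} and \eqref{eq:norms},
\[
|c(t)-c(t_0)|\le CR\|\nabla\psi\|_{(R)}+C\int_{t_0}^taR\,\|u\|_{(R)}\,ds .
\]
Recall that $\|\nabla H_j\|_{(R)}\le C/R$, and note that
$\|h(t)-h(t_0)\|_{(R)}\le Ca\le Cy_R(t_0)$. Altogether,
\begin{equation}\label{eq:Riccati}
y_R(t)\le C_1y_R(t_0)+\frac{C_1}R\int_{t_0}^ty_R^2\,ds
\end{equation}
with $C_1\ge1$ independent of $R$.

Put $\tau=1/(6C_1^2a)$ and $\beta=3C_0C_1$, with $C_0$ from \eqref{eq:norms}.
Suppose $y_R(t_0)\le3aR$. Comparing \eqref{eq:Riccati} with the solution of
$y'=C_1y^2/R$, $y(t_0)=3C_1aR$, we find $y_R\le6C_1aR$ on $[t_0,t_0+\tau]$. On
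this interval we then have
\[
y_{\beta R}\le6C_0C_1aR+a\beta R=3a\beta R .
\]
So the hypothesis is reproduced at time $t_0+\tau$ with $\beta R$ in place of
$R$. It holds for $t_0=0$ and $R=1$, because $y_1(0)\le(\sqrt\pi+1)a$. By
induction and \eqref{eq:norms},
\[
\|u(t)\|_{(1)}\le\beta^j\|u(t)\|_{(\beta^j)}\le6C_1a\,\beta^{2j}
\qquad\text{for }j\tau\le t\le(j+1)\tau,\ t\le T' .
\]
Now Lemma~\ref{lem:local}(iii) yields \eqref{eq:growth} on $[0,T']$.

\emph{Step 5: Continuation.}
Steps 2 and 3 can be restarted at any time $t_0<T$ with the data $u(t_0)$ and
$h-h(t_0)$. By Step 4, the length of the new interval is bounded from below,
unless it reaches $T$. So the solution extends to $[0,T]$, and by uniqueness to
$[0,\infty)$. If $m=0$, then $\kappa=0$ and the terms with $\theta_j$, $H_j$
are absent, so all constants depend on $r_0$ and $M$ only.
\end{proof}

\section{Infinitely many holes: Proof of Theorem~\ref{thm:counter}}
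\label{sec:counter}

The domain contains ladders with many long, wavy rungs. The initial flow pushes
fluid in one direction along half of the rungs. This fluid can return only
through the two rails, whose width is fixed.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Step 1: The domain.}
Let $\Pi=\{x:|x_2-\sin x_1|<1\}$ and $\Pi_j=\Pi+(0,6j)$. For $n\in\mathbb N$
put $\ell=2\pi n^2$. The $n$-th ladder is the union of the rungs
$\Pi_j\cap\{0\le x_1\le\ell\}$, $j=1,\dots,2n$, and the two rails
\[
(-3,0)\times(0,12n+6),\qquad(\ell,\ell+3)\times(0,12n+6).
\]
We place the ladders side by side and join consecutive ones by a straight
horizontal channel of fixed size at the bottom of the rails. Then we round all
corners smoothly, in a fixed manner, within distance $\frac12$. The result is a
uniform $C^{2,1}$-domain $\Omega$. Below we use the coordinates of the $n$-th
ladder, and constants do not depend on $n$.

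\emph{Step 2: The datum.}
Let $H$ be the bounded harmonic function in $\Pi$ with value $0$ on the lower
wall and $1$ on the upper wall. The field $Y=\np H$ is smooth up to the
boundary and $2\pi$-periodic in $x_1$. It is curl-free, so $Y=\nabla P$, where
$P-\alpha x_1$ is periodic for some $\alpha\in\R$. Being nonzero and tangential
to a curved wall, $Y$ is not constant. By analyticity there is a point of
$\Pi\cap\{1<x_1<2\pi-1\}$ at which the symmetric traceless matrix $\nabla Y$ has
a positive eigenvalue. Let $q^\perp$ be a corresponding eigenvector, and let
$\varphi\neq0$ be a smooth function supported close to that point. As
$\varepsilon\to0$, the field
$v_0=\np(\varepsilon\varphi\cos(q\cdot x/\varepsilon))$ satisfies
$v_0\otimes v_0\rightharpoonup\frac12\varphi^2q^\perp\otimes q^\perp$. Fixing a
small $\varepsilon$ and normalizing, we obtain
\[
\int_\Pi v_0\otimes v_0:\nabla Y=1 .
\]
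We define $u_0$ by placing a translate of $v_0$ in each of the $n^2$ periods of
each of the rungs $j=1,\dots,n$ of the $n$-th ladder, for all $n$. Then
$u_0\in S(\Omega)$, and all derivatives of $u_0$ are bounded.

\emph{Step 3: Test fields.}
Put $s_j=\min\{j,2n-j\}$ and $\Pi_j'=\Pi_j\cap\{1<x_1<\ell-1\}$. We choose
$\chi_n\in C^\infty(\overline\Omega)$, supported in the $n$-th ladder, with the
following properties. It equals $s_j$ on the boundary of the hole between the
rungs $j$ and $j+1$, and it vanishes on the rest of $\partial\Omega$. On
$\Pi_j'$ it is given by
\[
\chi_n=s_{j-1}+(s_j-s_{j-1})H(x_1,x_2-6j).
\]
On the remaining part of the ladder, whose area is at most $Cn$, it satisfies
$|\nabla\chi_n|+|\nabla^2\chi_n|\le Cn$. Such a function is obtained as
$\sum_js_j\chi^{(j)}$, where $\chi^{(j)}$ is a vertical translate of one
cut-off function for a single hole.

The field $Y_n=\np\chi_n$ is solenoidal and tangential. On $\Pi_j'$ it is a
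translate of $Y$ for $j\le n$ and of $-Y$ for $j>n$. Therefore
\begin{equation}\label{eq:pump}
\int u_0\otimes u_0:\nabla Y_n=n^3,\qquad\|\nabla Y_n\|_1\le Cn^3 .
\end{equation}

Let $w\in S(\Omega)$, and let $\Phi_j$ be the flux of $w$ through the $j$-th
rung. Since $Y=\nabla P$, the divergence theorem gives
\[
\int_{\Pi_j'}w\cdot Y_n=\pm\alpha\ell\,\Phi_j+O(\|w\|_\infty),
\]
with the upper sign for $j\le n$. Fluid that enters the rungs $j\le n$ from the
left rail must cross that rail at height $6n+3$ or come through a connecting
channel. Both cross-sections have bounded width. Hence
$|\sum_{j\le n}\Phi_j|\le C\|w\|_\infty$, and likewise for the sum over $j>n$.
Adding the contribution of the remaining part of the ladder, we obtain
\begin{equation}\label{eq:bottleneck}
\Big|\int w\cdot Y_n\Big|\le C(\ell+n^2)\|w\|_\infty\le Cn^2\|w\|_\infty .
\end{equation}

\emph{Step 4: Contradiction.}
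Suppose that $u$ is a bounded solution on $[0,T]$. By \eqref{eq:weak} and
Lemma~\ref{lem:local}(iii), the field $u(t)-u_0+\int_0^t(u\cdot\nabla)u\,ds$ is
the gradient of a function in $W^1_{2,\loc}(\overline\Omega)$. So it is
orthogonal to $Y_n$, and \eqref{eq:weak} holds with $Y_n$ as test field. From
\eqref{eq:pump} and \eqref{eq:bottleneck} we infer
\[
t\,n^3\Big(1-C\sup_{s\le t}\|u(s)\otimes u(s)-u_0\otimes u_0\|_\infty\Big)
\le Cn^2\|u(t)-u_0\|_\infty .
\]
Fix $t>0$ so small that the bracket exceeds $\frac12$. Letting $n\to\infty$
gives a contradiction.
\end{proof}

\section{Appendix: Local elliptic estimates}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Away from the boundary the estimates are classical. Let $z\in\partial\Omega$,
let $r>0$ be small in terms of $r_0$ and $M$, and let $\vartheta$ be the
harmonic measure in $\Omega_r(z)$ of the circular part of its boundary.
Schauder's estimates bound $\vartheta$ in $C^{2,1/2}$ near $z$, and Hopf's
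lemma bounds $|\nabla\vartheta(z)|$ from below. Together with its harmonic
conjugate, $\vartheta$ thus defines a conformal chart from a neighborhood of
$z$ in $\overline\Omega$ onto a half disc. The size of this neighborhood and
the $C^2$-norms of the chart and of its inverse are controlled by $r_0$ and
$M$.

Smooth odd functions with compact support in the full disc pull back to
elements of $\Test$. Hence $\DD f=k$ implies that the odd extension of $f$, in
the new coordinates, solves Poisson's equation in the disc in the sense of
distributions. The right-hand side is the odd extension of $k$, multiplied by a
bounded Jacobian. After subtracting a Newton potential, a harmonic function
remains. The estimates in (i) now follow from the Calder\'on-Zygmund
inequality, whose constant is $O(p)$ for $p\ge2$, and from a covering argument.

Assertion (ii) follows from (i) and from the interpolation inequality
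\[
\|\nabla f\|_\infty\le C\|f\|_2^{1/5}\|f\|_{W^2_4}^{4/5}
\]
on discs and half discs. For (iii), write $u=\np\psi$ near $z$, where $\psi$ is
Lipschitz and vanishes on the boundary. We apply the above argument to $\psi$
and use Poincar\'e's inequality. The log-Lipschitz bound then follows from
Morrey's inequality by optimizing in $p$.
\end{proof}

\end{document}
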